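# Weyl–Hörmander calculi on manifolds of bounded geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hintz attached a pseudodifferential algebra with a principal symbol calculus to every manifold with scaled bounded geometry. We extend this theorem in two directions. First, scalings are replaced by arbitrary Hörmander metrics compatible with the transition maps. Second, over an isotropically scaled manifold, the metrics may be given in arbitrary uniformly smooth Darboux charts. This covers parabolic, type $(\frac12,\frac12)$ and second microlocal symbol classes, which scaled bounded geometry excludes. In all cases, including Hintz's, we obtain a symbol accurate to one more order and the Fefferman–Phong inequality.

## 1. Results

### 1.1 Previous work

A *bounded geometry structure* on an $n$-manifold $M$ is an atlas $\phi_\alpha:U_\alpha\to(-2,2)^n$ of bounded multiplicity, such that the sets $\phi_\alpha^{-1}((-1,1)^n)$ cover $M$ and the transition maps $\tau_{\beta\alpha}$ are uniformly bounded in $C^\infty$ [Sh]. Hintz [Hi] adds scalings $\rho_{\alpha,l}\in(0,1]$ satisfying
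$$|\partial^\gamma(\rho_{\alpha,l}\partial_l\tau_{\beta\alpha}^p)|\le C_\gamma\rho_{\beta,p}.\tag{1}$$
Let $(x,\zeta)$ be canonical coordinates, $\xi_l=\rho_{\alpha,l}\zeta_l$, and $\rho\asymp\max_l\rho_{\alpha,l}$. His main theorem [Hi, Theorem 1.4] quantizes the standard symbols in $(x,\xi)$. It gives an algebra $\bigcup\omega\Psi^s_{\mathcal V}$, where $\omega$ runs over weights on $M$, with principal symbols in $\omega S^s/\omega\rho S^{s-1}$.

This is the most general construction of its kind that I know. As [Hi, §1.2.4] explains, it does not reach the parabolic calculus of [GGH] or the second microlocal calculi of [SZ, J]. Weyl–Hörmander calculi are also expressly left untreated there.

There is related work in three directions.

- Conjugation of general symbol classes on $\mathbb R^n$ was studied by Beals [Be], Hörmander [H1, §9], Bony [Bo] and Prouff [P]. Baldus [Ba] built $S(m,g)$ calculi on a generalization of SG-compatible manifolds.
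- Second microlocal calculi on manifolds have been constructed one geometry at a time [SZ, VW, DZ, DJ, CG, J].
- Faure [F] develops a quantization of anti-Wick type from a phase space metric. Its comparison with the usual pseudodifferential operators is not addressed there.

### 1.2 Metrics and transition maps

All constants below are uniform in all indices and external parameters. Thus parameterized and semiclassical versions are included. Operators act on half-densities.

Let $g$ be a continuous Riemannian metric on $\mathbb R^{2n}$ and $g^\sigma$ its symplectic dual. Put $|v|_{g,X}=g_X(v)^{1/2}$ and $h=\sup(g/g^\sigma)^{1/2}$. We call $g$ a *Hörmander metric* if $h\le1$ and $g$ is slowly varying and temperate:
$$|X-Y|_{g,X}\le c\ \Rightarrow\ (g_X/g_Y)^{\pm1}\le C,\qquad (g_X/g_Y)^{\pm1}\le C(1+g^\sigma_X(X-Y))^N.$$
A *$g$-weight* is a function $m>0$ satisfying the same two estimates. The class $S(m,g)$ is defined by $|a^{(k)}(X)(v_1,\dots,v_k)|\le C_km(X)\prod|v_l|_{g,X}$.

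Given two metrics $g,g'$, a symplectomorphism $\kappa:V\to V'$ between open sets is called *bounded* if
$$|\kappa^{(k)}(X)(v_1,\dots,v_k)|_{g',\kappa X}\le C_k\prod|v_l|_{g,X}\qquad(k\ge1),\tag{2}$$
and *temperate* if
$$(g'_{\kappa X}/g'_{\kappa Z})^{\pm1}\le C(1+g^\sigma_Z(X-Z))^N\qquad(X,Z\in V).\tag{3}$$
In both definitions we require the same of $\kappa^{-1}$. Condition (2) makes the two symbol classes correspond, and implies $h'\circ\kappa\asymp h$. Condition (3) says that temperance may be measured in either chart.

**Definition 1.** A *Hörmander structure* on a manifold with a bounded geometry structure is a family of Hörmander metrics $g_\alpha$ on $\mathbb R^{2n}$, with $g_\alpha\gtrsim|dx|^2$ over the chart, for which the cotangent lifts of the transition maps are bounded and temperate.

A *weight* is a function $m$ on $T^*M$ that is comparable, over each $U_\alpha$, to a $g_\alpha$-weight $m_\alpha$. The $h_\alpha$ define a weight $h$. Let $S(m)$ be the space of functions satisfying the $S(m_\alpha,g_\alpha)$ estimates over every $U_\alpha$.

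**Theorem A.** For every Hörmander structure there are spaces of operators $\Psi(m)$ and linear maps
$$\operatorname{Op}:S(m)\to\Psi(m),\qquad \operatorname{sym}:\Psi(m)\to S(m)/S(mh^2),$$
with $\operatorname{sym}\operatorname{Op}(a)=[a]$ and the following properties.

1. The kernel of $\operatorname{sym}$ is $\Psi(mh^2)$. Moreover $\Psi(m)=\operatorname{Op}S(m)+\mathcal R(m)$, where $\mathcal R(m)=\bigcap_N\Psi(mh^N)$.
2. Let $A\in\Psi(m_1)$ and $B\in\Psi(m_2)$ have symbols $a,b$. Then $A^*\in\Psi(m_1)$, $AB\in\Psi(m_1m_2)$ and $i[A,B]\in\Psi(m_1m_2h)$. Their symbols are $\bar a$, $ab+\frac1{2i}\{a,b\}$ and $\{a,b\}$, the last modulo $S(m_1m_2h^3)$.
3. Elements of $\Psi(1)$ are bounded on $L^2$. If the symbol of $A\in\Psi(h^{-2})$ has a nonnegative representative, then $\operatorname{Re}\langle Au,u\rangle\ge-C\|u\|^2$ for $u\in C_c^\infty$.
4. $\operatorname{Op}(1)=I$ and $\operatorname{Op}(a)^*=\operatorname{Op}(\bar a)$. There are Hilbert spaces $H(m)$, with $H(1)=L^2$, such that elements of $\Psi(m)$ map $H(m')$ boundedly to $H(m'/m)$.

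The metrics need not split into an $x$-part and a $\zeta$-part, and $h$ need not tend to zero.

### 1.3 Darboux charts

Now fix a scaled bounded geometry with isotropic scalings $\rho_{\alpha,l}=\rho_\alpha$. Its calculus will be called the *background calculus*. Examples are the b-, cusp, semiclassical and scattering calculi. Let $G$ be a Riemannian metric on $T^*M$ comparable in each chart to $|dx|^2+\langle\xi\rangle^{-2}|d\xi|^2$, and let $\hbar=\rho/\langle\xi\rangle$.

Near a point $X_\nu$, a translation and a symplectic dilation give *normalized coordinates*. In them $X_\nu=0$ and $G\asymp G_\nu:=\hbar_\nu|dX|^2$, where $\hbar_\nu=\hbar(X_\nu)\le 1$.

**Definition 2.** A *Darboux refinement* consists of $G$-balls $\Omega_\nu$ of a small fixed radius $r_0$ about points $X_\nu$, a number $\delta>0$, and:

- symplectic charts $\Phi_\nu:\Omega_\nu\to\mathbb R^{2n}$, with $\Phi_\nu(X_\nu)=0$, that are bounded for $(G_\nu,G_\nu)$ in normalized coordinates;
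- slowly varying metrics $g_\nu\gtrsim G_\nu$ on $\mathbb R^{2n}$, with $h_\nu\le\hbar_\nu^\delta$, such that $\Phi_\mu\Phi_\nu^{-1}$ is bounded for $(g_\nu,g_\mu)$.

Fix a closed set $\mathcal K$ covered by the concentric balls of radius $r_0/2$. It may be all of $T^*M$. Define weights on $\bigcup\Omega_\nu$ and symbols as before, using the charts $\Phi_\nu$, with two additions. Symbols are supported in $\mathcal K$. Each weight $m$ comes with a weight $\omega$ on $M$ such that $\omega\hbar^{N_0}\lesssim m\lesssim\omega\hbar^{-N_0}$ for some $N_0$. These $\omega$ multiply under products, and $\omega=1$ for powers of $h$.

**Theorem B.** For every Darboux refinement there are $\Psi(m)$, $\operatorname{Op}$ and $\operatorname{sym}$ satisfying statements 1–3 of Theorem A, where $\mathcal R(m)$ is Hintz's residual space $\omega\rho^\infty\Psi_{\mathcal V}^{-\infty}$. The resulting algebra is a bimodule over the background algebra, and contains it if $\mathcal K=T^*M$.

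**Corollary C.** For every scaled bounded geometry, isotropic or not, Hintz's symbol map refines to an exact sequence
$$0\to\omega\rho^2\Psi_{\mathcal V}^{s-2}\to\omega\Psi_{\mathcal V}^{s}\to\omega S^s/\omega\rho^2S^{s-2}\to0,$$
and statements 2 and 3 hold in his algebra with $h=\rho/\langle\xi\rangle$.

We do not treat the endpoint $\delta=0$ in Theorem B, or operator-valued calculi on Lie groups.

Both theorems follow from one local result, Proposition 2. Its first step is a localization argument in the spirit of Bony–Lerner [BL] and Bony [Bo]. Quantizing in Darboux charts by Fourier integral operators follows [SZ, DZ].

## 2. Preliminaries

We use the following facts about a Hörmander metric. Their constants depend only on the constants in the definitions and on symbol seminorms; see [L, De].

**(W1)** [H2, Theorem 18.5.4] For $a\in S(m_1,g)$ and $b\in S(m_2,g)$, Weyl quantization satisfies $a^wb^w=(a\#b)^w$ with
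$$a\#b-\sum_{p<N}\frac{\pi^{\otimes p}(a^{(p)},b^{(p)})}{(2i)^pp!}\in S(m_1m_2h^N,g).$$
Here $\pi$ is the Poisson tensor. Its entries in $g_X$-orthonormal coordinates are at most $h(X)$ in absolute value.

**(W2)** [H2, Theorems 18.6.3, 18.6.8] Symbols in $S(1,g)$ give $L^2$-bounded operators. Nonnegative symbols in $S(h^{-2},g)$ give operators bounded below.

**(W3)** [BC], [L, §2.6] There are Hilbert spaces $H(m,g)$, with $\mathcal S$ dense, $H(1,g)=L^2$ and $H(m,g)^*=H(1/m,g)$. The norm is equivalent to $\|\lambda^wu\|_{L^2}$ for some $\lambda\in S(m,g)$. Symbols in $S(m,g)$ map $H(m',g)$ to $H(m'/m,g)$.

**(W4)** [L, §2.2] For each small $r$ there is a bounded family $\varphi_Z\in S(1,g)$, supported in $|X-Z|_{g,Z}\le r$, with $\int\varphi_Z(\det g_Z)^{1/2}dZ=1$. Every weight $m$ is comparable to an element of $S(m,g)$.

Consequently, series in increasing powers of $h$ can be summed asymptotically without enlarging supports, by Borel's construction with cutoffs in a smooth version of $h$. Write $a\star b$ for such a sum of the series in (W1). It is supported in $\operatorname{supp}a\cap\operatorname{supp}b$. The interpolation inequalities for derivatives, applied on $g$-balls, give
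$$a\in S(m_1,g),\quad|a|\lesssim m_2\quad\Longrightarrow\quad a\in S(\sqrt{m_1m_2},g).\tag{4}$$

**The intermediate metric.** At each $Z$ there are linear symplectic coordinates in which $g_Z=\sum\lambda_l(dx_l^2+d\zeta_l^2)$. Then $h(Z)=\max\lambda_l$ and $g^\sigma_Z$ has coefficients $\lambda_l^{-1}$. The geometric mean $q_Z$ of $g_Z$ and $g^\sigma_Z$ has coefficients $1$. Thus
$$g\le hq,\qquad q^\sigma=q,\qquad\det q=1.$$
By interpolation of weighted $\ell^2$ spaces, a linear map of norm at most $C$ for both $g\to g'$ and $g^\sigma\to g'^\sigma$ has norm at most $C$ for $q\to q'$.

Given $X,Z$ and $r>0$, put $R=1+|X-Z|_{q,Z}$. Let $Z_1-Z$ consist of the components of $X-Z$ with $\lambda_l\le r^2/R^2$. Then
$$|Z_1-Z|_{g,Z}\le r,\qquad g^\sigma_Z(X-Z_1)\le R^4/r^2.\tag{5}$$
Use slow variation from $Z$ to $Z_1$, temperance from $Z_1$ to $X$, and interpolation. This proves the known fact that $q$ is a Hörmander metric and that $g$-weights are $q$-weights. In particular, $1+|X-Z|_{q,Z}$ and $1+|X-Z|_{q,X}$ are bounded by powers of each other.

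Put
$$\Lambda_Z(X)=1+|X-Z|_{q,Z}+\sup_{v\ne0}|v|_{q,Z}/|v|_{q,X}.$$
The triangle inequality and temperance give $\Lambda_Z(Y)\lesssim\Lambda_Z(X)(1+|X-Y|_{q,X})^N$. So $\Lambda_Z$ is a $q$-weight, uniformly in $Z$. *Unit coordinates at $Z$* are affine symplectic coordinates centered at $Z$ and orthonormal for $q_Z$. They belong to $S(\Lambda_Z,q)$.

Write $K\Subset K_1$ if $K_1$ contains the $g$-balls of some fixed radius about all points of $K$. For $\kappa:V\to V'$, call $E$ *deep* if $\operatorname{conv}E\Subset V$ for $g$ and $\operatorname{conv}\kappa(E)\Subset V'$ for $g'$.

**Lemma 1.** Let $\kappa$ be bounded and temperate, and let $E$ be deep. There is $N$ such that, for $Z\in E$ and unit coordinates $z'$ at $\kappa Z$, the functions $z'_l\circ\kappa$ satisfy the $S(\Lambda_Z^N,q)$ estimates on $E$. The same holds for $\kappa^{-1}$.

*Proof.* All derivatives of the matrix $\kappa'(X)$ along $g_X$-unit vectors are bounded as maps $g_X\to g'_{\kappa X}$. The corresponding statement holds for the inverse matrix. Differentiating
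$$\sigma(\kappa'v,v')=\sigma(v,\kappa'^{-1}v')$$
shows that these derivatives of $\kappa'$ are also bounded for the dual metrics. They are therefore bounded for $q\to q'$. Since $g\le q$, estimate (2) holds for $(q,q')$.

For small $r$ and $Z\in\operatorname{conv}E$, the map $\kappa$ sends the $g$-ball of radius $r$ about $Z$ into the $g'$-ball of radius $Cr$ about $\kappa Z$. Indeed, the image of a radius has speed $O(r)$ in $g'_{\kappa Z}$ while it stays in the ball of slow variation, so it never leaves that ball.

Combine this with (5), (3) and interpolation. For $X\in\operatorname{conv}E$ we get
$$(q'_{\kappa X}/q'_{\kappa Z})^{\pm1}\lesssim(1+|X-Z|_{q,Z})^N.$$
This gives the estimates for derivatives of positive order. Integration along the segment from $Z$ to $X$ gives the estimate of order zero. ∎

## 3. A local Egorov theorem

Let $\kappa$ be bounded and temperate, $E$ deep, and $\theta\in S(1,g)$. Suppose
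$$K\Subset K_1\Subset\{\theta=1\},\qquad\operatorname{supp}\theta\Subset E,$$
with $K_1$ open. Let $T$ and $T^*$ be continuous on $\mathcal S$. Denote by $\Theta(a)$ the Weyl symbol of $Ta^wT^*$. Consider two conditions.

**(E1)** Suppose $Z\in E$, and $e$ is bounded in $S(1,q)$ and supported in a small $q$-ball about $Z$. Then $\Theta(e)$ is bounded in $\mathcal S$ in unit coordinates at $\kappa Z$.

**(E2)** For $Y\in\kappa(K_1)$ define symmetric tensors $c_k(Y)$ by
$$\langle c_k(Y),\ell^{\otimes k}\rangle=\Theta\big(\theta\,(\ell-\ell(\kappa^{-1}Y))^k\big)(Y),$$
where $\ell$ is a real linear form. Let $X\in K_1$ and let $\ell$ have $g_X$-norm at most one. Then at $\kappa X$,
$$c_0=1+O(h^\infty),\qquad\langle c_k,\ell^{\otimes k}\rangle=O(h^{\max(2,k/2)})\quad(k\ge1),$$
together with all derivatives along $g'_{\kappa X}$-unit vectors.

**Proposition 2.** Let $m,m'$ be weights with $m'\circ\kappa\asymp m$ on $V$.

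(a) If (E1) holds and $a\in S(m,q)$ is supported in $\operatorname{supp}\theta$, then $\Theta(a)\in S(m',q')$.

(b) If (E2) also holds and $a\in S(m,g)$ is supported in $K$, then $\Theta(a)=b+r$, where
$$\operatorname{supp}b\subset\kappa(\operatorname{supp}a),\qquad b-a\circ\kappa^{-1}\in S(m'h'^2,g'),\qquad r\in S(m'h'^\infty,q').$$
The same $b$ works for every such $m'$.

*Proof.* (a) Let $\mathsf m$ be any $q$-weight, and let $a\in S(\mathsf m,q)$ be supported in $\operatorname{supp}\theta$. Write $a=\int\varphi_Za\,dZ$, using (W4) for $q$ with a small radius. Only points $Z\in E$ contribute. By (E1) and temperance, each derivative of $\Theta(a)$ at $Y$ along $q'_Y$-unit vectors is bounded, for every $N$, by
$$C_N\int_E\mathsf m(Z)(1+|Y-\kappa Z|_{q',Y})^{-N}dZ.\tag{6}$$
Take $\mathsf m=m$. Since $m'$ is temperate, $\kappa$ preserves volume and $\det q'_Y=1$, this is $O(m'(Y))$.

(b) First let $Y=\kappa X$ with $X\in K_1$. Let $P$ be the Taylor polynomial of $a$ at $X$ of degree less than $2J$. We claim that, uniformly in $X$,
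$$a-\theta P\in S\big(m(X)h(X)^J\Lambda_X^{N_J},q\big)\tag{7}$$
for some $N_J$.

On a small $g$-ball about $X$ we have $\theta=1$. There, by Taylor's formula and $g\le hq$, a derivative of order $k\le2J$ along $q$-unit vectors at $X'$ is bounded by
$$Cm h^{k/2}|X'-X|_{g,X}^{2J-k}\lesssim mh^J\Lambda_X^{2J}.$$
Derivatives of order $k>2J$ are $O(mh^{k/2})$. Outside this ball, $h(X)^J\Lambda_X^{2J}\gtrsim1$, while $a$ and $\theta P$ each lie in $S(m(X)\Lambda_X^N,q)$ for some $N=N(J)$. This proves (7).

By Lemma 1 for $\kappa^{-1}$, the quantity $\Lambda_X(Z)$ is bounded on $E$ by a power of $1+|Y-\kappa Z|_{q',Y}$. So (6) and (7) give
$$\Theta(a)(Y)=\sum_{k<2J}b_k(Y)+O(m'h'^J),\qquad b_k=\frac1{k!}\langle c_k,a^{(k)}\circ\kappa^{-1}\rangle.$$
By (E2), polarization and (2),
$$b_0-a\circ\kappa^{-1}\in S(m'h'^\infty,g'),\qquad b_k\in S(m'h'^{\max(2,k/2)},g')\quad(k\ge1).$$
All $b_k$ are supported in $\kappa(\operatorname{supp}a)$. Let $b$ be their asymptotic sum. Then $r=\Theta(a)-b$ is $O(m'h'^J)$ on $\kappa(K_1)$ for every $J$.

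Now let $Y\notin\kappa(K_1)$. For every $Z$ with $\varphi_Za\ne0$, the set $\kappa(K_1)$ contains a $g'$-ball of fixed radius about $\kappa Z$, by the proof of Lemma 1 applied to $\kappa^{-1}$. Hence $|Y-\kappa Z|_{q',\kappa Z}\gtrsim h(Z)^{-1/2}$. Restricting (6) to these $Z$ gives $r(Y)=O(m'h'^J)$ here too.

Finally, $r\in S(m',q')$ by (a), so (4) gives $r\in S(m'h'^\infty,q')$. ∎

We apply this in two situations.

**Type I.** The map $\kappa$ is the cotangent lift of a diffeomorphism, and $U$ is the pushforward of half-densities. The real cutoffs $\theta,\chi\in S(1,g)$ are compactly supported functions of $x$, with $\chi=1$ on $K_1$ and $\theta=1$ near $\operatorname{conv}\operatorname{supp}\chi$. Put $T=U\chi$. The formula for the Weyl kernel gives $\chi a^w\chi=\chi(\theta a)^w\chi$.

**Type II.** Let $G_0=\hbar|dX|^2$ with $0<\hbar\le1$. Assume $g,g'\gtrsim G_0$ and $h,h'\lesssim\hbar^\delta$. Then
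$$\hbar\lesssim h,\qquad g\le h^2g^\sigma\lesssim h^2\hbar^{-2}G_0,\qquad q\le g^\sigma\lesssim\hbar^{-2}G_0,\tag{8}$$
and likewise for $g'$. Assume that $V,V'$ lie in a fixed $G_0$-ball and that $\kappa$ is also bounded for $(G_0,G_0)$.

Call elements of $S(1,G_0)$ *ordinary*. After a dilation they are the usual semiclassical symbols. Write $\equiv$ for equality modulo *negligible* operators, whose symbols are $O(\hbar^\infty)$ in $\mathcal S$.

We say that $U$ *quantizes* $\kappa$ if the following hold for $(U,\kappa)$ and for $(U^*,\kappa^{-1})$. The operator $U$ is bounded on $L^2$ and is continuous on $\mathcal S$ with bounds polynomial in $1/\hbar$. For ordinary $c$ supported in $V$ at a fixed $G_0$-distance from its boundary,
$$U^*Uc^w\equiv c^w,\qquad Uc^wU^*\equiv(c\circ\kappa^{-1}+\hbar^2c')^w,\tag{9}$$
where $c'$ is ordinary and supported in $\kappa(\operatorname{supp}c)$.

Take real ordinary cutoffs $\theta,\chi$ so supported, with $\chi=1$ on a $G_0$-neighborhood of $K_1$ and $\theta=1$ on one of $\operatorname{supp}\chi$. Put $T=U\chi^w$.

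**Lemma 3.** Both types satisfy (E1) and (E2).

*Proof of (E1).* Let $z'$ be unit coordinates at $\kappa Z$. We find $f_l\in S(\Lambda_Z^N,q)$ such that, for every word $\gamma$ in the indices,
$$(z'^w)^\gamma T=U(f^w)^\gamma\chi^w,\tag{10}$$
exactly in type I and up to a negligible error in type II.

In type I, take $f_l=\theta\cdot(z'_l\circ\kappa)$ and use Lemma 1. The Weyl quantization of $v(x)\cdot\zeta$ is $-i$ times the Lie derivative on half-densities. It therefore commutes with changes of coordinates, which gives (10).

In type II, put $\theta'=\theta\circ\kappa^{-1}$. By (9), $T\equiv\chi'^wU$ with $\chi'$ supported in $\kappa(\operatorname{supp}\chi)$. So we may replace each $z'_l$ on the left of (10) by $\theta'z'_l$. By (8), $\hbar\theta'z'_l$ is ordinary. Thus (9) gives (10), with $f_l$ equal to $\theta\cdot(z'_l\circ\kappa)$ plus $\hbar$ times an ordinary symbol.

The symbol $e$ in (E1) is bounded in $S(\Lambda_Z^{-L},q)$ for every $L$. By (10), its adjoint, (W1) and (W2), all the operators $(z'^w)^\gamma\Theta(e)^w(z'^w)^{\gamma'}$ are uniformly bounded on $L^2$. By metaplectic covariance we may take $z'$ to be the standard coordinates. Then the Hermite matrix of $\Theta(e)^w$ decreases rapidly, so its kernel and symbol are bounded in $\mathcal S$.

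*Proof of (E2).* Put $f_0=\ell\circ\kappa^{-1}$. We first show that, for a constant $t$ in the range of $f_0$, the function $\Theta(\theta(\ell-t)^k)$ is given on $\kappa(K_1)$ by the Moyal series of $(f-t)^{\#k}$. Here $f$ is independent of $t$, and $f-f_0=O(h^2)$ at $\kappa X$ with all $g'$-derivatives.

In type I, take $f=f_0$. The operator in question is $\chi'(f^w-t)^k\chi'$, where $\chi'=\chi\circ\kappa^{-1}$. It is a differential operator, so the series is finite and exact.

In type II, the ordinary calculus and (9) give
$$T\big(\theta(\ell-t)^k\big)^wT^*\equiv\chi'^w(f^w-t)^k\chi'^w,\qquad f^w\equiv U(\theta\ell)^wU^*.$$
By (8), $\ell$ has $G_0$-norm $O(h(X)/\hbar)$. Hence $f-f_0=O(\hbar h(X))=O(h(X)^2)$ on $\kappa(K_1)$, with all $G_0$-derivatives.

Also $\chi'=1+O(\hbar^\infty)$ on $\kappa(K_1)$. Indeed, (9) gives $c^w\chi'^w\equiv c^w$ whenever $c$ is ordinary and supported in the interior of $\kappa\{\chi=1\}$. Since all symbols involved are ordinary up to a fixed power of $\hbar$, the Moyal series is valid to any order in $\hbar\lesssim h$, with all derivatives. The dependence on $t$ is polynomial.

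It remains to estimate the series in $g'_{\kappa X}$-orthonormal coordinates. Its $p$th term is a sum of products of $p$ entries of $\pi$ and $k$ factors $\partial^\gamma(f-t)$, which carry $2p$ derivatives in total. By (2), differentiated factors are $O(1)$ with all derivatives. At least $k-2p$ factors are undifferentiated, and these become $f-f_0$ when we substitute $t=f_0(Y)$.

So the $p$th term, with all derivatives, is $O(h^{p+2(k-2p)_+})$. This exponent is at least $k/2$. For $k\ge1$ it is at least $2$ unless $p=1$, and the term $p=1$ vanishes because $\{f,f\}=0$. For $k=0$ the series is $1$. ∎

In type II the conclusion simplifies. Normalize $m(0)=1$; by temperance, $m$ and $m'$ are then bounded by a power of $\hbar^{-1}(1+|X|_{G_0})$. Multiplying either weight by a power of $1+|X|_{G_0}$ gives a weight comparable to it on $V$ or $V'$. Using (W1), Proposition 2(b), (8) and $h,h'\lesssim\hbar^\delta$, we obtain
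$$a^w\equiv\chi^wa^w\equiv a^w\chi^w,\qquad Ua^wU^*\equiv b^w.\tag{11}$$
For the same reason, $a_1^wa_2^w\equiv(a_1\star a_2)^w$ for two such symbols.

**Existence of quantizations.** Property (9) is stable under composition. It holds in three basic cases.

- For bounded affine symplectic maps it is metaplectic covariance.
- For point transformations it follows from type I with the metric $|dx|^2+\langle\xi\rangle^{-2}|d\xi|^2$, $\xi=\hbar\zeta$, whose hypotheses are checked in §6.1. Here $q=g/h$, and the remainder has compact support in $x$, so it is negligible.
- For flows of time-dependent, compactly supported Hamiltonians it is the semiclassical Egorov theorem [Z, Chapter 11]. The terms of the Duhamel expansion are supported in $\kappa(\operatorname{supp}c)$. The first correction is $O(\hbar^2)$ because the Moyal bracket has only odd terms.

Every $G_0$-bounded $\kappa$ therefore has a unitary quantization on a small fixed ball. Indeed, after an affine change, $\kappa(0)=0$ and $\kappa'(0)=I$. The isotopy $\kappa(tX)/t$ is Hamiltonian near $0$, with uniform bounds, and one cuts off its Hamiltonian.

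## 4. Local quantizations on $M$

We treat the two theorems together, as cases A and B.

In case B, temperance is automatic. By (8), any two values of $g_\nu$ have ratio $O(\hbar_\nu^{-2})$. If $|X-Z|_{g_\nu,Z}\ge r$, then $(g_\nu^\sigma)_Z(X-Z)\ge r^2\hbar_\nu^{-2\delta}$. Closer points are handled by slow variation and the small-ball observation in Lemma 1. So the $g_\nu$ are Hörmander metrics, and the transition maps are temperate at any fixed $G$-distance from the boundary of their domains.

### 4.1 A fine cover

In case A let $d$ be the distance of a bounded geometry metric on $M$, and choose a maximal $\varepsilon$-separated set $\{p_j\}\subset M$. In case B use the $G$-distance and choose such a set in $\mathcal K$. Let $B_j(s)\subset T^*M$ be the ball of radius $s\varepsilon$ about $p_j$, lifted to $T^*M$ in case A.

Assign to $j$ a chart in which $p_j$ lies in $(-1,1)^n$, or within $r_0/2$ of the center, respectively. Write $g_j,q_j,m_j,\hbar_j$ for the data of that chart. Call $j,k$ *neighbors* if $d(p_j,p_k)\le20\varepsilon$. Each index has boundedly many neighbors.

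Fix a large $L$ and then take $\varepsilon$ small. For neighbors, $B_j(L)$ is deep for the transition between their charts. This is because the overlap contains a $d$-ball about $p_j$ of radius independent of $\varepsilon$, and $g\gtrsim|dx|^2$, respectively $g\gtrsim G$. We take $L$ large enough to accommodate the cutoffs $\theta$ of §3.

A *cutoff* will mean a uniformly smooth real function on $M$ in case A, and a real background symbol of order zero in case B. Choose cutoffs $\psi_j$ supported in $B_j(2)$ with $\sum\psi_j^2=1$ on $T^*M$, respectively on $\mathcal K$.

### 4.2 Sobolev spaces and residual operators

In case A put
$$\|u\|_{H(m)}^2=\sum_j\|\psi_ju\|^2_{H(m_j,q_j)}.$$
The extension $m_j$ is immaterial: if $\tilde m_j$ is another one, then $\psi_j\in S(m_j/\tilde m_j,q_j)$.

A type I operator $T$ between neighboring charts is bounded from $H(m_k,q_k)$ to $H(m_j,q_j)$. To see this, take $\lambda\in S(m_j,q_j)$ as in (W3). Proposition 2(a), applied to $T^*$, shows that $T^*(\bar\lambda\#\lambda)^wT$ has symbol in $S(m_k^2,q_k)$. Hence $\|\lambda^wTu\|^2\lesssim\|u\|^2_{H(m_k,q_k)}$.

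It follows that local and global norms are equivalent for distributions supported over $B_j(10)$. The maps $u\mapsto(\psi_ju)$ and $(v_j)\mapsto\sum\psi_jv_j$ are bounded and mutually adjoint, and they compose to the identity on $H(m)$. Completeness, density of $C_c^\infty$, duality and $H(1)=L^2$ now follow from (W3).

Define $\mathcal R(m)$ to be the space of operators that are bounded $H(m')\to H(m'/(mh^N))$ for all weights $m'$ and all $N$.

In case B let $\mathcal H^s=\rho^sH_{\mathcal V}^s$, in the notation of [Hi]. The space $\mathcal R(m)=\omega\rho^\infty\Psi_{\mathcal V}^{-\infty}$ consists of the operators that are bounded $\omega'\mathcal H^{-N}\to\omega\omega'\mathcal H^N$ for all $\omega'$ and $N$. Hintz also requires preservation of regularity under the uniformly bounded vector fields $\mathcal W$. This is automatic here, since $\mathcal W=\rho^{-1}\mathcal V$.

In both cases these spaces are closed under adjoints, and $\mathcal R(m_1)\mathcal R(m_2)\subset\mathcal R(m_1m_2)$.

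Call a family $(R_j)$ *trivial* for the weight $m$ if:

- its kernels are supported within bounded distance of the base point of $p_j$;
- in case A, it is bounded in $\mathcal R(m)$;
- in case B, $\hbar_j^{-N}R_j$ is bounded in $\mathcal R(m)$ for every $N$.

Write $\sim$ for equality modulo trivial families. The sum of a trivial family lies in $\mathcal R(m)$. In case A this follows from bounded overlap. In case B use also that $\sum\hbar_j\lesssim1$ over the indices above any unit ball of $M$, since each dyadic frequency shell contains boundedly many of them.

### 4.3 Five rules

Let $a$ be supported in $B_j(9)$. In case A define
$$Q_j(a)=\chi_ja^w\chi_j$$
in chart $j$, where the cutoff $\chi_j$ equals $1$ on $B_j(9.5)$ and is supported in $B_j(10)$. In case B define
$$Q_j(a)=\chi_jU_j^*(a\circ\Phi_j^{-1})^wU_j\chi_j.$$
Here $\chi_j$ is a uniformly smooth real function supported in the base chart and equal to $1$ near the projection of $\Omega_j$. The unitary $U_j$ passes to normalized coordinates and then quantizes $\Phi_j$ near $p_j$. In both cases $Q_j(a)^*=Q_j(\bar a)$.

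**Lemma 4.** The following hold for bounded families of symbols, with $a_j$ of weight $m$ and supported in $B_j(9)$.

**(R1)** The operator $\sum Q_j(a_j)$ is well defined and multiplies $\mathcal R(m_2)$ into $\mathcal R(mm_2)$ from either side. In case A it maps $H(m')$ to $H(m'/m)$. If, for every $N$, an operator equals such a sum of weight $mh^N$ modulo $\mathcal R(m)$, then it lies in $\mathcal R(m)$.

**(R2)** If $a$ is supported in $B_j(9)\cap B_k(9)$, then $Q_k(a)\sim Q_j(a')$, where $\operatorname{supp}a'\subset\operatorname{supp}a$ and $a'-a$ has weight $mh^2$.

**(R3)** $Q_j(a_j)Q_j(b_j)\sim Q_j(a_j\star b_j)$.

In the last two rules, symbols with index $j$ are supported in $B_j(2)$. Put $\mathcal N(j)=\{k:B_j(3)\cap B_k(3)\ne\emptyset\}$.

**(R4)** There are self-adjoint $C_j$ with $\sum\|C_ju\|^2\lesssim\|u\|^2$ and $Q_j(a_j)\sim C_jQ_j(a_j)\sim Q_j(a_j)C_j$. Moreover,
$$\sum_{k\notin\mathcal N(j)}Q_j(a_j)Q_k(b_k)\sim0.$$

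**(R5)** If $Q_j(a_j)$ is bounded in $\mathcal R(m)$, then $a_j$ is bounded with weight $mh^N$ for every $N$.

*Proof of (R1)–(R4) in case A.* Rule (R1) follows from (W3), the equivalence of local and global norms, and bounded overlap. For the same reasons, cut-off quantizations of symbols in $S(m_jh_j^\infty,q_j)$ are trivial. By (W1), inserting or removing a cutoff equal to $1$ near the support of a symbol causes only such an error.

Now (R2) is Proposition 2(b) in type I, and (R3) is (W1). For (R4), let $C_j$ be multiplication by a cutoff $c_j$ equal to $1$ on $B_j(7/3)$ and supported in $B_j(8/3)$. Only neighbors contribute to the sum, and $C_jC_k=0$ for $k\notin\mathcal N(j)$.

*Proof of (R1)–(R4) in case B.* A negligible operator, cut off to its base chart, has kernel $O(\hbar_j^\infty)$ in $C^\infty$. It is trivial because $\rho\gtrsim\hbar_j$ there. So (R3) follows from the remark after (11).

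By (9) and (11), one may insert or remove, on either side of $U_j^*(a_j\circ\Phi_j^{-1})^wU_j$, any background cutoff equal to $1$ on a fixed $G$-neighborhood of $\operatorname{supp}a_j$. Rule (R2) is then (11) for the composite of $U_k^*$, the change of base chart and $U_j$, which quantizes $\Phi_j\Phi_k^{-1}$.

By (W2), $\|Q_j(a_j)\|_{L^2\to L^2}\lesssim\omega(p_j)\hbar_j^{-N_0}$. Insert cutoffs supported where $\hbar\asymp\hbar_j$ on both sides. For all real $s,J$, we find that
$$\hbar_j^{-J}Q_j(a_j):\omega'\mathcal H^s\to\omega\omega'\mathcal H^{s-J-N_0}\tag{12}$$
is uniformly bounded. For weight $mh^N$, replace $N_0$ by $N_0-\delta N$. Taking $J=1$ and summing proves (R1).

For (R4), take $c_j$ with the same support properties as in case A, and put $C_j=\chi_jc_j^w\chi_j$ in the base chart. The sums $\sum\pm C_j$ are uniformly bounded background operators of order zero. Averaging over the signs gives the square-sum estimate.

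The symbols $\hbar_j^{-N}c_j$ are bounded background symbols of weight $\hbar^{-N}$. For $k\notin\mathcal N(j)$ their supports are separated, so the background calculus makes $(\hbar_j\hbar_k)^{-N}C_jC_k$ uniformly residual. Together with (12), this shows that $Q_j(a_j)Q_k(b_k)$ is $O((\hbar_j\hbar_k)^\infty)$ in the residual seminorms. Now sum over $k$.

*Proof of (R5).* Work in chart $j$ and drop the index. For $X\in\operatorname{supp}a$, let $u_X$ be the normalized Gaussian whose Wigner function is $W_X=\pi^{-n}e^{-|z|^2}$ in unit coordinates at $X$. We claim that
$$\langle a^wu_X,u_X\rangle=\int aW_X=O(m(X)h(X)^N)\quad\text{for all }N.\tag{13}$$

In case A, the hypothesis implies that $a^w:H(mh^N,q)\to L^2$ is bounded. For any weight $\mathsf m$, with $\lambda$ as in (W3), temperance gives
$$\|u_X\|^2_{H(\mathsf m,q)}\asymp\int(\bar\lambda\#\lambda)W_X\lesssim\mathsf m(X)^2.$$
This proves (13). In case B, $Q_j(a)\sim Q_j(a)C_j$ has $L^2$ norm $O(\omega(p_j)\hbar_j^\infty)$. So does $a^w$, which again gives (13).

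On the other hand, $g\le hq$, the mean value theorem and temperance give $\int aW_X=a(X)+O(mh^{1/2})$. So $|a|\lesssim mh^{1/2}$, and (4) yields $a\in S(mh^{1/4},g)$. Repeat this last argument with the improved weight. Each repetition gains a factor $h^{1/4}$. ∎

## 5. Proof of Theorems A and B

Let $\Psi(m)$ consist of the operators
$$A=\sum_jQ_j(a_j)+R,\qquad R\in\mathcal R(m),\tag{14}$$
where the $a_j$ are bounded in $S(m)$ and supported in $B_j(2)$. Put $a=\sum a_j$ and $\operatorname{sym}A=[a]$.

For $k\in\mathcal N(j)$ we have $B_k(2)\subset B_j(8)$. So (R2) gives $Q_k(a_k)\sim Q_j(a_{k,j})$. Put $\tilde a_j=\sum_{k\in\mathcal N(j)}a_{k,j}$. On $B_j(2)$ it agrees with $a$ modulo symbols of weight $mh^2$. By (R3) and (R4), for any bounded family $e_j$ supported in $B_j(2)$,
$$Q_j(e_j)\sum_kQ_k(a_k)\sim Q_j(e_j\star\tilde a_j).\tag{15}$$

**The symbol is well defined.** Suppose that $A=0$ in (14). Take cutoffs $e_j$ equal to $1$ on $B_j(3/2)$. The left side of (15) is then bounded in $\mathcal R(m)$. By (R5), $e_j\star\tilde a_j$ has weight $mh^N$ for every $N$. The same is therefore true of $\tilde a_j$ on $B_j(1)$. These sets cover $\operatorname{supp}a$, so $a\in S(mh^2)$.

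**Statement 1.** Put $\operatorname{Op}(a)=\sum Q_j(\psi_j^2a)$. Its symbol is $[a]$. In (14), write $a_k=\sum_j\psi_j^2a_k$ and move the $j$th piece to chart $j$ by (R2). This gives
$$A-\operatorname{Op}(a)\in\Psi(mh^2),$$
which identifies the kernel of $\operatorname{sym}$. Iterate and sum the resulting symbols asymptotically. The remainder lies in $\bigcap_N\Psi(mh^N)$, which equals $\mathcal R(m)$ by (R1).

**Statement 2.** The assertion about adjoints follows from $Q_j(a)^*=Q_j(\bar a)$. By (R1) and (15),
$$AB=\sum_jQ_j(a_j\star\tilde b_j)\pmod{\mathcal R(m_1m_2)}.$$
This has the form (14), and (W1) gives its symbol.

For the commutator, (R4) disposes of the pairs with $k\notin\mathcal N(j)$. For the other pairs, compute both products in chart $j$:
$$i[Q_j(a_j),Q_k(b_k)]\sim Q_j\big(i(a_j\star b_{k,j}-b_{k,j}\star a_j)\big).$$
The even Moyal terms cancel, and $b_{k,j}-b_k\in S(m_2h^2)$. So the symbol on the right is $\{a_j,b_k\}$ modulo $S(m_1m_2h^3)$. Sum over $j$ and $k$.

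**Statement 3.** By (R4), we may replace $Q_j(a_j)$ in (14) by $C_jQ_j(a_j)C_j$. For $m=1$, boundedness follows from (W2), Cauchy–Schwarz and the square-sum estimate.

Let $A\in\Psi(h^{-2})$ have symbol $a\ge0$. Then
$$A-\sum_jC_jQ_j(\psi_j^2a)C_j\in\Psi(1).$$
By (W2), $Q_j(\psi_j^2a)\ge-C$ uniformly in $j$. The square-sum estimate now gives the lower bound.

**Statement 4 (case A).** The mapping property is in (R1). To normalize the quantization, choose cutoffs $\theta_j$ supported in chart $j$ and equal to $1$ near $\operatorname{conv}\operatorname{supp}\psi_j$. Redefine
$$\operatorname{Op}(a)=\sum_j\psi_j(\theta_ja)^w\psi_j.$$
Then $\operatorname{Op}(1)=\sum\psi_j^2=I$ and $\operatorname{Op}(a)^*=\operatorname{Op}(\bar a)$. The $j$th term is $\sim Q_j(\psi_j\star\theta_ja\star\psi_j)$, in which the first-order terms cancel. So the symbol is still $[a]$, and statement 1 holds for this map by the same iteration.

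More generally, let $\chi_\alpha$ be cutoffs supported in a fixed compact subset of the coordinate cube, and let $a_\alpha$ be bounded in $S(m_\alpha,g_\alpha)$. Then
$$\sum_\alpha\chi_\alpha a_\alpha^w\chi_\alpha\in\Psi(m),\quad\text{with symbol }\sum_\alpha\chi_\alpha^2a_\alpha.\tag{16}$$
To see this, split $\chi_\alpha\star a_\alpha\star\chi_\alpha$ by a fine partition of unity and apply Proposition 2 as in (R2). In particular, the calculus does not depend on the auxiliary choices.

**The background algebra (case B).** Residual background operators are handled by (R1). Let $P$ be the background quantization of a symbol. By the background calculus, $PC_j$ is, modulo a trivial family, the quantization in the base chart of a background symbol supported in $\operatorname{supp}c_j$. By (9), $PC_j\sim Q_j(f_j)$, where $f_j$ has the weight of $P$. Hence
$$PQ_j(a_j)\sim PC_jQ_j(a_j)\sim Q_j(f_j\star a_j).$$
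Taking adjoints gives the right module property. If $\mathcal K=T^*M$, the identity is the sum of the background quantizations of the $\psi_j^2$. Converting each of them by (9) gives $I\in\Psi(1)$, so the background algebra is contained in ours. ∎

## 6. Examples

### 6.1 Scaled and quasi-homogeneous calculi

Take scalings satisfying (1) and exponents $k_1,\dots,k_n\ge1$. Assume that $\partial_l\tau_{\beta\alpha}^p=0$ whenever $k_p>k_l$. Put
$$R=1+\sum_l|\xi_l|^{1/k_l},\qquad g_\alpha=|dx|^2+\sum_lR^{-2k_l}d\xi_l^2.$$
Then $h=\max_l\rho_{\alpha,l}R^{-k_l}\le1$. Slow variation and temperance follow from
$$|R(\xi)-R(\xi')|\le\sum_l|\xi_l-\xi'_l|^{1/k_l},\qquad g_\alpha^\sigma\ge|d\xi|^2.$$

The transition maps have the form $(x,\xi)\mapsto(\tau(x),A(x)\xi)$. By (1), $A$ is bounded in $C^\infty$, and $A_{lp}=0$ for $k_p>k_l$. So $(A\xi)_l$ and its derivatives along $g$-unit vectors are $O(R^{k_l})$. This shows that $R$ is comparable between charts, and proves (2). Condition (3) follows because the coefficients of the metric are constant multiples of powers of $R$. Thus Theorem A applies.

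For example, cover Euclidean space-time by cubes of side comparable to $\langle(z,t)\rangle$. Use charts given by translations and dilations, $\rho\asymp\langle(z,t)\rangle^{-1}$, and $k=(1,\dots,1,2)$. This gives the parabolic scattering symbol classes of [GGH].

**Proof of Corollary C.** Take all $k_l=1$, so that no condition beyond (1) is imposed. Identify functions with half-densities using a uniformly positive $\mathcal V$-density. For $m=\omega\langle\xi\rangle^s$, our space $S(m)$ is Hintz's $\omega S^s$. Using the Fourier multipliers $\langle\xi\rangle^{\pm s}$ in (W3) gives $H(\omega^{-1}\langle\xi\rangle^s)=\omega H_{\mathcal V}^s$.

Every weight lies between constant multiples of $\omega'\langle\xi\rangle^{-N}$ and $\omega'\langle\xi\rangle^N$, for some $\omega'$ and $N$. Indeed, a covector is joined to the zero section by $O(1+\log\langle\xi\rangle)$ balls of slow variation. So $\mathcal R(m)$ is defined by Hintz's residual mapping condition without the extra $\mathcal W$-regularity. In particular it contains his residual space.

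His local quantization of $a$ is the left quantization of a symbol in $a+S(mh)$ [Hi, §3.5.2]. It is therefore also the Weyl quantization of such a symbol [H2, Theorem 18.5.10]. By (16), $\omega\Psi^s_{\mathcal V}\subset\Psi(m)$, and $\operatorname{sym}$ reduces modulo $S(mh)$ to his principal symbol. Applying his exact sequence twice gives the sequence in Corollary C. The other assertions are inherited from Theorem A. ∎

Iteration also gives $\Psi(m)=\omega\Psi^s_{\mathcal V}+\mathcal R(m)$. So the case $k_l=1$ of Theorem A is Hintz's calculus, up to the choice of residual ideal.

### 6.2 Borderline metrics

Let $g$ be the metric of §6.1 with all $k_l=1$. Multiplying it by a factor $\gtrsim1$ that is comparable between charts preserves (2). In particular $\langle\xi\rangle^{2t}g$ gives a Hörmander structure for $0\le t\le\frac12$. Temperance and (3) follow from the usual temperance of $\langle\xi\rangle$ for $\langle\xi\rangle^{-2t}|d\xi|^2$. The endpoint $t=\frac12$ is excluded in [Hi, §4.2].

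For another example, take trivial scalings. Let $f_1,\dots,f_r$ be the real symbols of uniformly bounded vector fields, with coefficients extended boundedly from each chart to $\mathbb R^n$. Put
$$q=\langle\xi\rangle|dx|^2+\langle\xi\rangle^{-1}|d\xi|^2,\qquad\mu^2=1+\langle\xi\rangle^{-1}\sum f_l^2,\qquad g=\mu^{-2}q.$$
We have $|d\mu|_q\lesssim1$ and $1\le\mu\lesssim\langle\xi\rangle^{1/2}$, and $\mu$ is comparable between charts. These facts give slow variation, temperance, (2) and (3), with $h=\mu^{-2}$. So the metric used for sums of squares in [CCX] has a calculus on every manifold of bounded geometry, with no rank assumption on the vector fields.

### 6.3 Scalings of phase space

In Definition 2, use the coordinates $(y,\eta)=\hbar_\nu^{1/2}X$. Choose $\epsilon_{\nu,1},\dots,\epsilon_{\nu,2n}\in(0,1]$ with $\epsilon_{\nu,l}\epsilon_{\nu,n+l}\ge\hbar_\nu^{1-\delta}$. Suppose the Darboux transition maps satisfy (1) with these $2n$ scalings. Then
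$$g_\nu=\sum_l\big(\epsilon_{\nu,l}^{-2}dy_l^2+\epsilon_{\nu,n+l}^{-2}d\eta_l^2\big)$$
defines a Darboux refinement. Thus Hintz's definition can be imposed on phase space itself.

For a Lagrangian foliation with leaves $\eta=\text{const}$ in each chart, the transition maps have the form $(y,\eta)\mapsto(\tilde y(y,\eta),\tilde\eta(\eta))$. The scales $\hbar^s$ in $y$ and $\hbar^t$ in $\eta$ are then admissible whenever $0\le s\le t$ and $s+t<1$. This gives the symbol classes of [DZ, DJ]. No compactness is needed, provided the adapted charts are uniformly smooth.

### 6.4 Second microlocalization

Let $\Gamma\subset T^*M$ be a coisotropic submanifold given by $\eta'=0$ in uniformly smooth Darboux charts, where $\eta=(\eta',\eta'')$. For $0\le t<1$ put
$$g_\nu=|dy|^2+|d\eta''|^2+s^{-2}|d\eta'|^2,\qquad s=\hbar_\nu^t+\min(|\eta'|,1).$$
This metric is slowly varying, and $h_\nu\le\hbar_\nu^{1-t}$.

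After shrinking the charts, Taylor's formula shows that the transition maps satisfy $\tilde\eta'=A(y,\eta)\eta'$ with $A$ uniformly smooth. Hence $s$ is comparable between charts, and derivatives of $\tilde\eta'$ along $g$-unit vectors are $O(s)$. This proves (2), so Theorem B applies.

A hypersurface over a semiclassical background gives second microlocalization of the kind used in [SZ]. A conic hypersurface over a cusp background gives localization at angular distance $\langle\xi\rangle^{-t}$, the kind of refinement used in [J].

## References

[Ba] F. Baldus, *An approach to a version of the S(M,g)-pseudo-differential calculus on manifolds*, Oper. Theory Adv. Appl. 145 (2003).

[Be] R. Beals, *Spatially inhomogeneous pseudodifferential operators II*, Comm. Pure Appl. Math. 27 (1974).

[Bo] J.-M. Bony, *Opérateurs intégraux de Fourier et calcul de Weyl–Hörmander (cas d'une métrique symplectique)*, Journées EDP (1994); *Evolution equations and generalized Fourier integral operators* (2009).

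[BC] J.-M. Bony, J.-Y. Chemin, *Espaces fonctionnels associés au calcul de Weyl–Hörmander*, Bull. Soc. Math. France 122 (1994).

[BL] J.-M. Bony, N. Lerner, *Quantification asymptotique et microlocalisations d'ordre supérieur I*, Ann. Sci. ENS 22 (1989).

[CCX] C. Cancelier, J.-Y. Chemin, C.-J. Xu, *Calcul de Weyl et opérateurs sous-elliptiques*, Ann. Inst. Fourier 43 (1993).

[CG] Y. Canzani, J. Galkowski, *Growth of high $L^p$ norms for eigenfunctions: an application of geodesic beams*, arXiv:2003.04597.

[De] W. Deng, *Structure constants of the Weyl calculus*, arXiv:1109.4793.

[DJ] S. Dyatlov, L. Jin, *Semiclassical measures on hyperbolic surfaces have full support*, arXiv:1705.05019.

[DZ] S. Dyatlov, J. Zahl, *Spectral gaps, additive energy, and a fractal uncertainty principle*, arXiv:1504.06589.

[F] F. Faure, *Geometric Microlocal Analysis*, arXiv:2612.02937.

[GGH] J. Gell-Redman, S. Gomes, A. Hassell, *Propagation of singularities and Fredholm analysis for the time-dependent Schrödinger equation* (2022).

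[Hi] P. Hintz, *Pseudodifferential operators on manifolds with scaled bounded geometry*, arXiv:2408.06651.

[H1] L. Hörmander, *The Weyl calculus of pseudo-differential operators*, Comm. Pure Appl. Math. 32 (1979).

[H2] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

[J] Q. Jia, *Propagation of singularity with normally hyperbolic trapping*, arXiv:2206.04820.

[L] N. Lerner, *Metrics on the Phase Space and Non-Selfadjoint Pseudo-Differential Operators*, Birkhäuser, 2010.

[P] A. Prouff, *Egorov's theorem in the Weyl–Hörmander calculus*, arXiv:2412.04320.

[Sh] M. Shubin, *Spectral theory of elliptic operators on non-compact manifolds*, Astérisque 207 (1992).

[SZ] J. Sjöstrand, M. Zworski, *Asymptotic distribution of resonances for convex obstacles*, Acta Math. 183 (1999).

[VW] A. Vasy, J. Wunsch, *Semiclassical second microlocal propagation of regularity and integrable systems*, arXiv:0801.0826.

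[Z] M. Zworski, *Semiclassical Analysis*, AMS, 2012.
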